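\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pui}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\alg}{^{\operatorname{alg}}}
\newcommand{\Lau}[1]{(\!(#1)\!)}

\title[Branch points and algebraic independence]{Branch points and algebraic
independence for autonomous first order equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Noordman, van der Put and Top proved that distinct non-constant solutions of a
new autonomous first order differential equation of general type are
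algebraically independent. We give a short elementary proof of this theorem and
of its version for several equations. Generalized Jacobians are replaced by one
Puiseux series solution with a branch point. Any number of solutions is treated
at once, over any differential base field.
\end{abstract}

\maketitle

\section{Introduction and summary}

Throughout, $C$ denotes an algebraically closed field of characteristic zero.
Consider an autonomous equation $P(u,u')=0$, with $P$ an irreducible polynomial
over $C$ in which both variables occur. The familiar examples, such as $u'=u$ and
the Weierstrass equation, have many algebraic relations between their solutions.
At the other extreme, M.~Rosenlicht \cite{R} found that distinct non-constant
solutions of
\[ u'=u^3-u^2 \]
satisfy no algebraic relation over $C$ at all.

An equation can be viewed as a curve $X$ with a rational 1-form $\omega$.
E.~Hrushovski and M.~Itai \cite{H-I} used this, together with model theory and
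Jacobians, to obtain many more equations with Rosenlicht's property.
M.\,P.~Noordman, M.~van der Put and J.~Top \cite{N-P-T} proved it for every pair
$(X,\omega)$ that is \emph{new} and \emph{of general type}. They treat two
solutions by means of a quotient of a product of generalized Jacobians. Their
passage to $n$ solutions uses an action of the derivation on differentials, control
of new constants, base change for the type of an equation, and descent of
isomorphisms of curves.

Model theory provides another route. It combines the trichotomy for differentially
closed fields with Hrushovski's finiteness theorem, which builds on work of
Jouanolou; see \cite[Theorem~6.2]{F-M} and the accounts in \cite[\S2]{D-F} and
\cite[\S3]{F-L-L-N}. The step from two solutions to $n$ is also a special case of
a theorem of J.~Freitag, R.~Jaoui and R.~Moosa \cite{F-J-M}.

The proof given here uses none of these results. Beyond basic facts on fields and
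curves, it needs only the Newton--Puiseux theorem and the Nullstellensatz. The
idea is as follows. A zero of $\omega$ gives a formal solution involving
fractional powers of $z$, and so an embedding of $K=C(X)$ into the field of
Puiseux series. The elements of $K$ without fractional powers form a proper
differential subfield, which must be $C$ because the equation is new. Now take any
non-constant solution that is algebraic over $K$. Its conjugates over $K$ cannot
all be Laurent series, since their symmetric functions would then lie in $C$. But
an equation has \emph{only finitely many} Puiseux series solutions that are not
Laurent series. So only finitely many solutions are algebraic over $K$, and a few
lines of Galois theory finish the proof.

\medskip
\noindent\emph{Example.} For Rosenlicht's equation,
$\omega=\frac{\dd x}{x^3-x^2}$ has a single zero, at $x=\infty$. The only Puiseux
series solutions involving fractional powers are
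$u=\pm(-2z)^{-1/2}+\frac13+\cdots$.
\medskip

The ingredients have a long history. These fractional powers are the movable
branch points of Fuchs and Painlev\'e, and symmetric functions of branches are a
classical tool in their study \cite{P}. Their description by valuation rings that
are not stable under the derivation is found in \cite{M,M-P}. For coefficients in
$C$, our Lemma~\ref{branched} is essentially contained in \cite[\S6]{N-P-T},
where it plays no part in the main proof; see also \cite{C-F-S}. Eliminating a
transcendental element by a Puiseux expansion goes back to Liouville and Ritt,
see \cite{Kh}. The last step of our proof is a field theoretic form of the
quotient by a finite equivalence relation in the model theoretic route. What we
believe to be new is the use of a branched solution to obtain
Theorem~\ref{finiteness} directly from the definition of a new equation.

Section~2 states the results and reduces them to a finiteness theorem, which is
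proved in Section~3. Section~4 contains two complements that the proof does not
need.

\section{Main results and arguments}

We use the terminology of \cite{N-P-T}. An \emph{equation} is a pair
$(X,\omega)$, with $X$ an irreducible smooth projective curve over $C$ and
$\omega\neq0$ a rational 1-form on $X$. The function field $C(X)$ carries the
derivation $f'=\dd f/\omega$. All our differential fields contain $C$ and have
$C$-linear derivations; they may have constants outside $C$. A \emph{non-constant
solution} in a differential field $F$, from now on simply a \emph{solution}, is a
$C$-linear homomorphism of differential fields $\rho\colon C(X)\to F$. Solutions
$\rho_i\colon C(X_i)\to F$ are \emph{algebraically independent} over a field $B$,
with $C\subseteq B\subseteq F$, if the elements $\rho_i(x_i)$ are, for one (hence
every) choice of $x_i\in C(X_i)\setminus C$.

An equation $(X,\omega)$ is \emph{new} if $\omega$ is not the pull back of a
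1-form under a morphism of curves $X\to Y$ of degree $\geq2$. It is \emph{of
general type} if $\omega$ is not a pull back, of any degree, of $\dd x$ or
$\frac{\dd x}{cx}$ on $\PP^1$ (with $c\in C^*$), or of $\frac{\dd x}{y}$ on an
elliptic curve $y^2=x^3+ax+b$. These hypotheses enter only through two known
observations (compare \cite{N-P-T,Ku}).

\medskip
\noindent(N) \emph{If $(X,\omega)$ is new, then the only differential fields $L$
with $C\subseteq L\subseteq C(X)$ are $C$ and $C(X)$.}

Indeed, if $L$ contains some $f\notin C$, then $L$ is the function field of a
curve, and $\omega=\dd f/f'$ comes from that curve.

\medskip
\noindent(Z) \emph{If $(X,\omega)$ is of general type, then $\omega$ has a zero.}

Indeed, the divisor of $\omega$ has degree $2g-2$, where $g$ is the genus.
Suppose that there are no zeros. Then either $g=1$ and $\omega$ is regular, or
$g=0$ and $\omega$ has one double pole or two simple poles. In suitable
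coordinates $\omega$ is $\frac{\dd x}{y}$, $\dd x$ or $\frac{\dd x}{cx}$,
respectively.
\medskip

We will also use freely that a derivation extends uniquely to an algebraic
extension. Thus the algebraic closure $L\alg$ of a differential field $L$ is a
differential field. Moreover, a field homomorphism from $L\alg$ to a differential
field respects the derivations as soon as its restriction to $L$ does.

\begin{theorem}[{\cite[Theorem~2.1]{N-P-T}}]\label{one}
Distinct solutions $\rho_1,\dots,\rho_n$ of a new equation of general type, in any
differential field $F\supseteq C$, are algebraically independent over $C$.
\end{theorem}

This is immediate from the next statement with $B=C$. That case also contains
\cite[Theorem~2.1b]{N-P-T}, since a solution is never algebraic over $C$.

\begin{theorem}\label{several}
Let $C\subseteq B\subseteq F$ be differential fields. For $i=1,\dots,n$, let
$\rho_i$ be a solution in $F$, not algebraic over $B$, of a new equation
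$(X_i,\omega_i)$ of general type. Suppose that $\rho_1,\dots,\rho_n$ are
algebraically dependent over $B$. Then for some $i\neq j$ one has
$\rho_j=\rho_i\circ\varphi^*$, where $\varphi\colon X_i\to X_j$ is an isomorphism
with $\varphi^*\omega_j=\omega_i$. If $(X_i,\omega_i)=(X_j,\omega_j)$, then
$\rho_i=\rho_j$.
\end{theorem}

The proof consists of two applications of the following result, which is proved in
Section~3.

\begin{theorem}\label{finiteness}
Let $C\subseteq k\subseteq F$ be algebraically closed differential fields. Let
$K\subseteq F$ be the image of a solution of a new equation of general type, and
suppose that $K\not\subseteq k$. Let $(Y,\eta)$ be any equation, and let $S$ be
the set of its solutions $\tau$ in $(kK)\alg$ with $\im(\tau)\not\subseteq k$.
Then $S$ is finite, and $\im(\tau)\subseteq K\alg$ for every $\tau\in S$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{several}]
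We may take $F$ algebraically closed. After discarding some of the $\rho_i$, we
may assume that every proper subfamily is algebraically independent over $B$. By
hypothesis $n\geq2$. Put $K_i=\im(\rho_i)$ and $k=(BK_3\cdots K_n)\alg$. Then
neither $K_1$ nor $K_2$ lies in $k$, while $K_2\subseteq(kK_1)\alg$.
Theorem~\ref{finiteness} gives $K_2\subseteq K_1\alg$. Both fields have
transcendence degree 1 over $C$, so they have the same algebraic closure $A$ in
$F$.

Let $G$ be the group of all $C$-linear differential automorphisms of $A$. Its fixed
field $A^G$ is a differential field. By Theorem~\ref{finiteness}, now with $k=C$,
the solutions $\sigma\circ\rho_1$ with $\sigma\in G$ are finite in number. So
every element of $K_1$ has a finite $G$-orbit and is therefore algebraic over
$A^G$. In particular $A^G\neq C$. On the other hand, $G$ contains $\Gal(A/K_i)$,
so $A^G\subseteq K_i$ for $i=1,2$. By (N),
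\begin{equation}\label{fixed}
K_1=A^G=K_2 .
\end{equation}
Hence $\rho_1^{-1}\circ\rho_2\colon C(X_2)\to C(X_1)$ is a differential
isomorphism, and it defines the required $\varphi$. If the two equations are
equal, then $\rho_2\circ\rho_1^{-1}$ is a differential automorphism of $K_1$. It
extends to an element of $G$, so it is the identity by \eqref{fixed}.
\end{proof}

\section{A finiteness theorem}

Let $k\supseteq C$ be an algebraically closed differential field and let $z$ be a
new variable. By the Newton--Puiseux theorem \cite[Ch.~IV, Proposition~8]{S}, the
field
\[ \Pui_k=\bigcup_{m\geq1}k\Lau{z^{1/m}} \]
is algebraically closed. We write $v$ for its valuation, with $v(z)=1$, and give
it the derivation
\begin{equation}\label{derivation}
\Big(\sum_r a_rz^r\Big)'=\sum_r a_r'\,z^r+\sum_r r\,a_rz^{r-1}.
\end{equation}
Then $k$, $k\Lau{z}$ and $\Pui_C$ are differential subfields of $\Pui_k$. We call
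a solution in $\Pui_k$ \emph{branched} if its image is not contained in
$k\Lau{z}$.

\subsection{Branched formal solutions}

\begin{lemma}\label{branched}
An equation $(Y,\eta)$ has only finitely many branched solutions in $\Pui_k$, and
they all take their values in $\Pui_C$. It has at least one if and only if $\eta$
has a zero.
\end{lemma}

\begin{proof}
Let $q$ be a zero of $\eta$, of order $e-1\geq1$. The formal primitive of $\eta$
that vanishes at $q$ has order $e$. So it equals $t^e$ for a formal parameter $t$
at $q$. The derivation $f\mapsto\dd f/\eta$ extends continuously to the completion
$C\Lau{t}$ of $C(Y)$, and $(t^e)'=1$. Hence the substitutions
\begin{equation}\label{substitution}
t\mapsto\zeta z^{1/e},\qquad \zeta^e=1,
\end{equation}
define solutions with values in $\Pui_C$. They are branched, because a local
parameter at $q$ is sent to a series of valuation $1/e$. Since $\eta$ has finitely
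many zeros, it remains to show that every branched solution $\tau$ arises in this
way.

The valuation ring $O=\{f\in C(Y)\mid v(\tau(f))\geq0\}$ is either $C(Y)$ or the
local ring of a point $q\in Y(C)$. Its field of fractions is $C(Y)$, so there is an
$f\in O$ such that a non-integral exponent occurs in $\tau(f)$. By
\eqref{derivation}, differentiation lowers the least non-integral exponent of a
series by exactly 1. So some higher derivative of $f$ lies outside $O$, and $O$ is
not stable under the derivation. This excludes $O=C(Y)$. It also forces $q$ to be a
zero of $\eta$, for otherwise $h'=\dd h/\eta$ is regular at $q$ whenever $h$ is.

Take $e$ and $t$ for this zero as above. Since $C(Y)$ is finitely generated,
$\tau$ maps it into some $k\Lau{z^{1/m}}$. As $v\circ\tau$ is a positive multiple
of $\ord_q$, the map $\tau$ extends by continuity to a differential homomorphism
$C\Lau{t}\to k\Lau{z^{1/m}}$. The series $w=\tau(t)^e-z$ satisfies $v(w)>0$ and
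$w'=0$. If $w$ were non-zero, \eqref{derivation} would give $v(w')=v(w)-1$. Hence
$w=0$, and $\tau$ is given by \eqref{substitution}.
\end{proof}

\subsection{New equations and Laurent series}

\begin{lemma}\label{intersection}
Let $K\subseteq\Pui_C$ be the image of a branched solution of a new equation. Then
$kK\cap k\Lau{z}=k$.
\end{lemma}

\begin{proof}
The differential field $K\cap C\Lau{z}$ is not all of $K$, so it equals $C$ by
(N). The general case follows from this by specialization.

Suppose that $u\in kK\cap k\Lau{z}$ is not in $k$. Write $u=a/b$, where
$a=\sum a_if_i$ and $b=\sum b_if_i$ are finite sums with $a_i,b_i\in k$ and with
$f_i\in K$ linearly independent over $C$. Since $u\notin k$, some minor
$\Delta=a_ib_j-a_jb_i$ is non-zero. Let $\beta$ be the leading coefficient of the
series $b$, and let $R\subseteq k$ be the $C$-algebra generated by all $a_i,b_i$
and by $\beta^{-1},\Delta^{-1}$. The series $a$, $b$ and $b^{-1}$ have their
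coefficients in $R$. By the Nullstellensatz there is a homomorphism of $C$-algebras
$R\to C$. We denote it by a bar and apply it to series coefficientwise. Then
\[ \bar u=\frac{\sum\bar a_if_i}{\sum\bar b_if_i}\in K\cap C\Lau{z}=C. \]
Thus $\bar a_i=\bar u\,\bar b_i$ for all $i$, and so $\bar\Delta=0$. This is
impossible, because $\Delta$ is a unit of $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{finiteness}}\label{proof}

Put $M=(kK)\alg$ and $\Gamma=\Gal(M/kK)$. The group $\Gamma$ acts on $S$ by
composition. Its orbits are finite, since $C(Y)$ is finitely generated over $C$.
Fix $x\in K\setminus k$; it is transcendental over $k$.

\medskip
\noindent\emph{Embedding $M$ into $\Pui_k$.}
Since $C$ is algebraically closed, $k\otimes_CK$ is a domain. Its localization
$k(x)\otimes_{C(x)}K$ is finite over $k(x)$, hence a field, and so it maps
isomorphically onto $kK$. Thus $kK$ is the field of fractions of $k\otimes_CK$.

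By (Z) and Lemma~\ref{branched}, the equation defining $K$ has a branched solution,
which we regard as a map $\iota\colon K\to\Pui_C$. Then $\iota(x)$ is not in
$\Pui_C\cap k=C$, so the same description applies to $k\,\iota(K)\subseteq\Pui_k$.
Therefore $\iota$ extends to a $k$-linear differential embedding $kK\to\Pui_k$. It
extends further to $M$, because $\Pui_k$ is algebraically closed. We identify $M$
with its image. Now $K\subseteq\Pui_C$, and Lemma~\ref{intersection} applies.

\medskip
\noindent\emph{Every $\Gamma$-orbit in $S$ contains a branched solution.}
Let $\tau\in S$ and choose $y\in\im(\tau)\setminus k$. If all conjugates
$\sigma(y)$, $\sigma\in\Gamma$, were in $k\Lau{z}$, then the minimal polynomial of
$y$ over $kK$ would have its coefficients in $kK\cap k\Lau{z}=k$. This would give
$y\in k$. So $\sigma\circ\tau$ is branched for some $\sigma\in\Gamma$.

\medskip
\noindent\emph{Conclusion.}
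By Lemma~\ref{branched} there are only finitely many orbits, so $S$ is finite. With
$\tau$ and $\sigma$ as above, the same lemma gives
$\im(\sigma\circ\tau)\subseteq\Pui_C$. Let $u\in\im(\sigma\circ\tau)$. As $M$ is
algebraic over $k(x)$, we have $Q(x,u)=0$ for a non-zero polynomial $Q$ over $k$.
Choose a $C$-linear map $k\to C$ that does not kill all coefficients of $Q$, and
apply it coefficientwise to this identity of series. Since $x,u\in\Pui_C$, the
result is a non-trivial polynomial relation between $x$ and $u$ over $C$. Hence
$\im(\sigma\circ\tau)\subseteq K\alg$. Since $\sigma$ is the identity on $K$, also
$\im(\tau)\subseteq K\alg$. \qed

\section{Odds and ends}

In both remarks, $K$ is the image of a solution of a new equation $(X,\omega)$ of
general type in an algebraically closed differential field $F$.

\begin{remark}[Arbitrary equations]
In Theorem~\ref{finiteness}, every $\tau\in S$ satisfies $K\subseteq\im(\tau)$.
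Indeed, let $A=K\alg$, and let $G$ be as in the proof of Theorem~\ref{several}. The
argument for \eqref{fixed} shows that $K=A^G$, and $G$ contains
$\Gal(A/\im(\tau))$. Thus $S$ is empty unless $(Y,\eta)$ is a pull back of
$(X,\omega)$.
\end{remark}

\begin{remark}[Adding classical functions]
Let $\tau_1,\dots,\tau_s$ be solutions in $F$ of equations whose forms have no
zeros, that is, of $(\PP^1,\dd x)$, of $(\PP^1,\frac{\dd x}{cx})$, or of elliptic
curves with a regular form. Let $k_j$ be the algebraic closure of the field
generated over $C$ by the images of $\tau_1,\dots,\tau_j$. Then
$K\not\subseteq k_s$. Otherwise, take the least $j$ with $K\subseteq k_j$. Then
$k_j=(k_{j-1}K)\alg$, so $\tau_j$ belongs to the set $S$ for $k=k_{j-1}$. By
\S\ref{proof} its equation has a branched solution, contrary to
Lemma~\ref{branched}.

Hence Theorem~\ref{several} applies with $B=k_s$. This reduces the extension stated
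in \cite[Remark~2.4]{N-P-T} to the classical description of the relations among the
$\tau_j$ alone, for which see \cite{Ko}.
\end{remark}

\end{document}
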